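\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of typicality for Navier--Stokes]{A short proof of the typicality of non-Leray weak solutions of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, De Rosa and Sorella proved that, among the $L^\infty_tL^2_x$ distributional solutions of the Navier--Stokes equations on $\T^3$, the Leray--Hopf solutions are nowhere dense and those with an interval of smoothness are meagre. We give an elementary proof. It rests on a single perturbation, generated by one scalar stream function, which serves both to raise the kinetic energy and to remove the Reynolds stress.
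\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35Q30 - 35D30 - 76D05 - 54E52.}

\section{Introduction}

Convex integration goes back to Nash \cite{Na54} and was brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13}. Buckmaster and Vicol \cite{BV19} showed that it can overcome the viscosity, and constructed finite energy solutions of the Navier--Stokes equations which violate the energy inequality; see also \cite{BCV22}.

Colombo, De Rosa and Sorella \cite{CDS22} then showed that irregular solutions are the rule, in the sense of Baire category. Fix $T\in(0,\infty)$, let $\T^3=\R^3/\Z^3$, and consider
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t v+\diver(v\otimes v)+\nabla p-\Delta v=0\\
\diver v=0
\end{array}\right.\qquad\text{in }\T^3\times(0,T).
\end{equation}
Let $\mathcal D$ be the set of distributional solutions of \eqref{NS} which belong to $L^\infty((0,T);L^2(\T^3))$. It is complete for the distance of that space. Set
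\begin{align*}
\mathcal L&:=\{v\in\mathcal D: v\text{ is a Leray--Hopf solution}\},\\
\mathcal S_I&:=\{v\in\mathcal D: v\in C^\infty(\T^3\times I)\},\qquad \mathcal S:=\bigcup_I\mathcal S_I,
\end{align*}
where $I$ always denotes a nonempty open subinterval of $(0,T)$. The purpose of this note is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CDS22}}]\label{t_main}
In the metric space $\mathcal D$, the subset $\mathcal L$ is nowhere dense and the subset $\mathcal S$ is meagre.
\end{theorem}

The only fact about \eqref{NS} that we quote is Leray's classical theorem that $\mathcal L\subset\mathcal S$, which is also used in \cite{CDS22}. The convex integration is proved in full.

\medskip

The proof in \cite{CDS22} adapts the schemes of \cite{BV19,BCV22}. It uses intermittent jets, a temporal corrector, mollification, Calder\'on--Zygmund and decorrelation estimates, and six inductive conditions, one of which prescribes the energy. None of these appears below. Sattig and Sz\'ekelyhidi \cite{SS23} later obtained a genericity result by a soft Baire argument. It concerns a different space, a completion of the smooth subsolutions, and relies on an earlier intermittent construction.

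The works closest to ours in method are those of Zhao \cite{Zh26} and of Zhang and Zheng \cite{ZZ26}. Concentrating the Mikado flows of \cite{DS17} at a single scale makes the viscous error small only in dimension at least four \cite{Lu19}. Zhao observed that in dimension three one gains a logarithm by taking as cross section a derivative of the planar Green function, and used this to build compactly supported stationary solutions in $L^2(\R^3)$. Zhang and Zheng use a logarithmic profile for time-dependent solutions, together with stress potentials from the elasticity complex, to describe weak limits and to prescribe the energy. Our building block is a periodic version of Zhao's logarithmic Mikado flow, and we claim no novelty for that mechanism. Our contribution is to reduce the construction to the few identities of Sections \ref{s_mikado} and \ref{s_proof}, and to derive Theorem \ref{t_main} from them without prescribing any energy profile.

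\section{The iterative proposition and proof of Theorem \ref{t_main}}

Apart from the logarithmic profile, three choices keep the argument short.

First, as in the steps of Nash \cite{Na54}, we add one direction at a time. Different directions then never interact, so the disjoint tubes of \cite{CDS22,Zh26} are not needed and the profile need not have compact support. We obtain it by applying $\Delta^{-1}$ to a periodic heat kernel, which avoids the truncation and the Bogovskii corrections of \cite{Zh26}.

Second, each perturbation is the rotated gradient of one scalar function in a fixed plane. This gives incompressibility at once, and gives the viscous stress in one line.

Third, the energy is raised only once, before the iteration starts, and the error that this creates is arbitrarily small. The iteration therefore only has to control the $L^1$ norm of the stress. As in \cite{MS18}, no bound on derivatives is carried from one stage to the next.

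In exchange we obtain no Sobolev regularity and no exact energy profile for the solutions we construct. Theorem \ref{t_main} requires neither.

\subsection{Notation and definitions}
We write $\|f\|_p$ for the norm of $L^\infty((0,T);L^p(\T^3))$, which is the $L^p(\T^3)$ norm if $f$ does not depend on time. We also write $\partial_\xi=\xi\cdot\nabla$, $(\diver A)_i=\sum_j\partial_jA_{ij}$ and
$$
K_f(t):=\int_{\T^3}|f(x,t)|^2\,dx .
$$
The letter $C$ denotes universal constants.

A weakly divergence-free field $v\in L^\infty((0,T);L^2(\T^3))$ is a distributional solution of \eqref{NS} if the identity
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\T^3}\big(v\cdot\partial_t\varphi+(v\otimes v-R):\nabla\varphi+v\cdot\Delta\varphi\big)\,dx\,dt=0
\end{equation}
holds with $R=0$ for every divergence-free $\varphi\in C_c^\infty(\T^3\times(0,T);\R^3)$. It is a Leray--Hopf solution if in addition $v\in L^2((0,T);H^1(\T^3))$ and
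\begin{equation}\label{leray}
K_v(t)+2\int_s^tK_{\nabla v}(r)\,dr\le K_v(s)\qquad\text{for a.e. }s\text{ and all }t\in[s,T].
\end{equation}
By Leray's theorem on epochs of regularity, \emph{every Leray--Hopf solution is smooth on $\T^3\times I$ for some $I$}. See \cite{Le34}, and \cite[Chapters 6--8]{RRS16} for the torus; a nonzero spatial mean is removed by a Galilean change of frame.

\subsection{Subsolutions}
Fix $I$ and let $\Omega:=\T^3\times I$. Elements of $C_c^\infty(\Omega)$, whether scalar, vector or matrix valued, are extended by zero. We call $(v,R)$ a \emph{subsolution} if
\begin{itemize}
\item $v\in L^\infty((0,T);L^2(\T^3))$ is weakly divergence-free, and smooth in $\Omega$;
\item $R\in C_c^\infty(\Omega)$ takes values in the symmetric $3\times3$ matrices;
\item \eqref{weak} holds for every divergence-free $\varphi\in C_c^\infty(\T^3\times(0,T);\R^3)$.
\end{itemize}
This is the weak form of the Navier--Stokes--Reynolds system, that is, of \eqref{NS} with $\diver R$ on the right-hand side of the first equation. We do not ask $R$ to be trace-free. Note that \eqref{weak} is unchanged if we add to $R$ a scalar function times $\Id$, or a matrix depending only on $t$.

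\subsection{The perturbation and the iterative proposition}
We use the six directions
$$
\Lambda:=\Big\{\tfrac1{\sqrt2}(e_i\pm e_j):1\le i<j\le3\Big\}.
$$
The first proposition adds a rank-one term to the stress, up to a small error.

\begin{prop}[Perturbation in one direction]\label{p_step}
Let $(v,R)$ be a subsolution, let $\xi\in\Lambda$ and let $a\in C_c^\infty(\Omega;\R)$. There are $w_n,E_n\in C_c^\infty(\Omega)$, $n\ge1$, such that
$$
(v+w_n,\;R+a^2\,\xi\otimes\xi+E_n)
$$
is a subsolution and, with a constant $C_*$ independent of $n$,
\begin{equation}\label{e_step}
\|E_n\|_1+\|w_n\|_1+\sup_{t}|K_{w_n}(t)-K_a(t)|\le \frac{C_*}{n}.
\end{equation}
\end{prop}

Six applications of it give the second.

\begin{prop}[Iterative proposition]\label{p_iter}
There is a universal constant $M$ with the following property. If $\delta>0$ and $(v,R)$ is a subsolution with $\|R\|_1\le\delta$, then there is a subsolution $(v',R')$ with
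$$
\|v'-v\|_2\le M\delta^{1/2},\qquad \|R'\|_1\le\delta/4 .
$$
\end{prop}

Both are proved in Section \ref{s_proof}.

\subsection{Proof of Theorem \ref{t_main}}
As in \cite{CDS22}, we leave the regular solutions by making the energy increase. Let
$$
\mathcal M_I:=\{v\in\mathcal D: K_v(t)\le K_v(s)\text{ for a.e. }(s,t)\in I\times I\text{ with }s<t\}.
$$
This set is closed, because convergence in $\mathcal D$ implies convergence of $K_v$ in $L^\infty(0,T)$. It contains $\mathcal L$ by \eqref{leray}. It also contains $\mathcal S_I$: for $v\in\mathcal S_I$, the test fields $\theta(t)v$ with $\theta\in C_c^\infty(I)$ give $K_v'=-2K_{\nabla v}\le0$ on $I$. Hence
\begin{equation}\label{closures}
\overline{\mathcal L}\cup\overline{\mathcal S_I}\subset\mathcal M_I\qquad\text{for every }I.
\end{equation}

\medskip
\noindent{\it Step 1. If $(v,R)$ is a subsolution, $\delta>0$ and $\|R\|_1\le\delta$, then there is $u\in\mathcal D\cap C(I;L^2(\T^3))$ with $\|u-v\|_2\le2M\delta^{1/2}$.}

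\smallskip
Starting from $(v_0,R_0)=(v,R)$, Proposition \ref{p_iter} gives subsolutions $(v_q,R_q)$ with
$$
\|R_q\|_1\le4^{-q}\delta,\qquad\|v_{q+1}-v_q\|_2\le2^{-q}M\delta^{1/2}.
$$
Thus $v_q$ converges in the norm $\|\cdot\|_2$ to a divergence-free field $u$ with $\|u-v\|_2\le2M\delta^{1/2}$. Each $v_q$ belongs to $C(I;L^2(\T^3))$, hence so does $u$. Since $\|v_q\otimes v_q-R_q-u\otimes u\|_1\to0$, we can pass to the limit in \eqref{weak}, and $u\in\mathcal D$.

\medskip
\noindent{\it Step 2. Every $v\in\mathcal S_I$ is a limit of elements of $\mathcal D\setminus\mathcal M_I$.}

\smallskip
Let $\epsilon>0$. Since $K_v$ is continuous on $I$, there are $t_1<t_2$ in $I$ with
\begin{equation}\label{times}
K_v(t_1)<K_v(t_2)+\epsilon^2 .
\end{equation}
Choose a function of time $a\in C_c^\infty(I;[0,\epsilon])$ with $a(t_1)=0$ and $a(t_2)=\epsilon$. Apply Proposition \ref{p_step} to $(v,0)$, with this $a$ and any $\xi\in\Lambda$. The matrix $a^2\xi\otimes\xi$ depends only on $t$, so $(v+w_n,E_n)$ is itself a subsolution. By Step 1 with $\delta=C_*/n$, there are $u_n\in\mathcal D\cap C(I;L^2(\T^3))$ with
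$$
\|u_n-v-w_n\|_2\to0 .
$$
By continuity, this convergence holds at every $t\in I$. For such $t$ we also have $\int_{\T^3}v\cdot w_n\,dx\to0$, because $v(\cdot,t)$ is bounded and $\|w_n\|_1\to0$. Therefore \eqref{e_step} gives
$$
\|u_n-v\|_2\to\epsilon,\qquad K_{u_n}(t)\to K_v(t)+a(t)^2\quad\text{for every }t\in I.
$$
For large $n$ we get $\|u_n-v\|_2<2\epsilon$ and, by \eqref{times}, $K_{u_n}(t_1)<K_{u_n}(t_2)$. The last inequality persists for pairs of times near $(t_1,t_2)$, so $u_n\notin\mathcal M_I$.

\medskip
\noindent{\it Step 3. Conclusion.}

\smallskip
Suppose that $\overline{\mathcal L}$ contains a nonempty open set $U\subset\mathcal D$. Then $U$ contains some $v\in\mathcal L$, and $v\in\mathcal S_I$ for some $I$ by Leray's theorem. By \eqref{closures} we have $U\subset\mathcal M_I$, which contradicts Step 2. So $\mathcal L$ is nowhere dense.

In the same way, a nonempty open subset of $\overline{\mathcal S_I}$ would meet $\mathcal S_I$ and be contained in $\mathcal M_I$, against Step 2. So each $\mathcal S_I$ is nowhere dense. The set $\mathcal S$ is the union of the $\mathcal S_I$ over the intervals with rational endpoints, and is therefore meagre. \qed

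\section{Logarithmic Mikado flows}\label{s_mikado}

\subsection{An inverse divergence}
The heat kernel of $\T^3$ is
$$
H_\tau(x)=\sum_{m\in\Z^3}(4\pi\tau)^{-3/2}e^{-|x-m|^2/(4\tau)}=\sum_{m\in\Z^3}e^{-4\pi^2\tau|m|^2}e^{2\pi im\cdot x},\qquad\tau>0.
$$
The first series gives $\|\nabla H_\tau\|_1\le C\tau^{-1/2}$, and the second gives $\|\nabla H_\tau\|_1\le Ce^{-\tau}$ for $\tau\ge1$. For smooth $f$, let $\Delta^{-1}f$ be the mean-zero solution $z$ of $\Delta z=f-\int_{\T^3}f$. Then $\nabla\Delta^{-1}f=-\int_0^\infty\nabla H_\tau*f\,d\tau$, and so
\begin{equation}\label{green}
\|\nabla\Delta^{-1}f\|_1\le C\|f\|_1 .
\end{equation}
For a smooth vector field $f$ with zero spatial mean, put
$$
\RR f:=\nabla z+(\nabla z)^T-(\diver z)\Id,\qquad z:=\Delta^{-1}f .
$$
This is a known variant of the operator of \cite{DLS13}; the same differential expression is used in \cite{CP25,ZZ26}. The matrix $\RR f$ is symmetric, and
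\begin{equation}\label{antidiv}
\diver\RR f=f,\qquad\|\RR f\|_1\le C\|f\|_1 .
\end{equation}
Since $\RR$ acts at each fixed time, $f\in C_c^\infty(\Omega)$ implies $\RR f\in C_c^\infty(\Omega)$.

\subsection{The profiles}
For $\xi=\frac1{\sqrt2}(e_i\pm e_j)\in\Lambda$, let $\eta$ be the coordinate vector different from $e_i$ and $e_j$. The next lemma reflects the fact that, in two variables, an $L^1$ bound on $\Delta g$ does not give an $L^2$ bound on $\nabla g$. This is the mechanism of \cite{Zh26}.

\begin{lemma}\label{l_profile}
For every $\xi\in\Lambda$ and every integer $n\ge1$ there are a smooth real function $G$ and a smooth symmetric matrix field $\Theta$ on $\T^3$ such that, with $\phi:=\partial_\eta G$,
\begin{gather}
\partial_\xi G=0,\qquad\|\phi\|_2=1,\qquad\diver\Theta=(\phi^2-1)\,\xi,\label{prof_id}\\
\|G\|_2+\|\nabla G\|_1+\|\Delta G\|_1+\|\Theta\|_1\le\frac Cn.\label{prof_est}
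\end{gather}
\end{lemma}

\begin{proof}
Average the heat kernel along the integer vector $\sqrt2\,\xi$, and set
$$
h_\tau(x):=\int_0^1H_\tau(x+s\sqrt2\,\xi)\,ds=\sum_{m\in\Z^3\cap\xi^\perp}e^{-4\pi^2\tau|m|^2}e^{2\pi im\cdot x},\qquad g_\tau:=\Delta^{-1}h_\tau .
$$
Then $\partial_\xi g_\tau=0$, and $h_\tau$ is positive with integral $1$. By \eqref{green} and Parseval's identity we have, uniformly in $\tau$,
\begin{equation}\label{g_est}
\|\Delta g_\tau\|_1=\|h_\tau-1\|_1\le2,\qquad\|\nabla g_\tau\|_1\le C,\qquad\|g_\tau\|_2^2\le\sum_{m\in\Z^3\setminus\{0\}}|m|^{-4}\le C .
\end{equation}
The elements of $\Z^3\cap\xi^\perp$ are the vectors $k\eta+l(e_i\mp e_j)$ with $k,l\in\Z$. Hence
$$
L_\tau^2:=\|\partial_\eta g_\tau\|_2^2=\frac1{4\pi^2}\sum_{(k,l)\ne(0,0)}\frac{k^2}{(k^2+2l^2)^2}\,e^{-8\pi^2\tau(k^2+2l^2)} .
$$
For $\tau=0$ the series diverges, since the terms with $1\le l\le k$ add up to at least $\sum_{k\ge1}\frac1{9k}$. By monotone convergence we can fix $\tau>0$ with $L_\tau\ge n^2$.

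Let $\Phi:=\partial_\eta g_\tau/L_\tau$. Then $\Phi^2-1$ has zero mean and $\|\Phi^2-1\|_1\le2$. Define
$$
G(x):=\frac{g_\tau(nx)}{nL_\tau},\qquad\Theta(x):=\frac1n\,\RR\big((\Phi^2-1)\xi\big)(nx),
$$
so that $\phi(x)=\Phi(nx)$. The map $x\mapsto nx$ preserves the measure of $\T^3$. Together with \eqref{antidiv}, this gives \eqref{prof_id} and $\|\Theta\|_1\le C/n$. Finally, by \eqref{g_est},
$$
\|G\|_2\le\frac{C}{nL_\tau},\qquad\|\nabla G\|_1\le\frac C{L_\tau},\qquad\|\Delta G\|_1\le\frac{2n}{L_\tau},
$$
and each of these is at most $C/n$.
\end{proof}

\section{Proofs of the two propositions}\label{s_proof}

Sections \ref{ss_velocity} and \ref{ss_stress} prove Proposition \ref{p_step}. There we fix $(v,R)$, $\xi$ and $a$, take $G,\phi,\Theta$ from Lemma \ref{l_profile}, and omit the index $n$. The constants in $\lesssim$ may depend on $v$ and $a$, but not on $n$.

\subsection{The velocity increment and its energy}\label{ss_velocity}
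We use $aG$ as a stream function in the plane spanned by $\xi$ and $\eta$:
\begin{equation}\label{def_w}
w:=\partial_\eta(aG)\,\xi-\partial_\xi(aG)\,\eta=a\phi\,\xi+G\,(\partial_\eta a\;\xi-\partial_\xi a\;\eta).
\end{equation}
The first expression shows that $w\in C_c^\infty(\Omega)$ is divergence-free and has zero spatial mean. In the second, $G$ and $\phi=\partial_\eta G$ do not depend on time, so Lemma \ref{l_profile} gives
\begin{equation}\label{est_w}
\|w\|_1+\|\partial_tw\|_1+\|w-a\phi\,\xi\|_2\lesssim\frac1n,\qquad\|a\phi\,\xi\|_2\lesssim1 .
\end{equation}
By the Cauchy--Schwarz inequality, the symmetric matrix
$$
Q:=w\otimes w-a^2\phi^2\,\xi\otimes\xi
$$
then satisfies $\|Q\|_1\lesssim1/n$. Since $|w|^2-a^2=\tr Q+a^2\,\xi\cdot\diver\Theta$, an integration by parts gives, uniformly in $t$,
\begin{equation}\label{est_energy}
|K_w(t)-K_a(t)|=\Big|\int_{\T^3}\big(\tr Q-\xi\cdot\Theta\nabla(a^2)\big)\,dx\Big|\lesssim\frac1n .
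\end{equation}

\subsection{The new stress}\label{ss_stress}
For the viscous term, let $F:=\Delta(aG)$. By \eqref{def_w},
\begin{equation}\label{viscous}
\Delta w=\partial_\eta F\,\xi-\partial_\xi F\,\eta=\diver\big(F\,(\xi\otimes\eta+\eta\otimes\xi)\big)-2\,\partial_\xi F\,\eta .
\end{equation}
We have $F=a\Delta G+2\nabla a\cdot\nabla G+G\Delta a$. Because $\partial_\xi G=0$, the function $\partial_\xi F$ is given by the same formula with $\partial_\xi a$ in place of $a$. Thus second derivatives of $G$ enter only through $\Delta G$, and \eqref{prof_est} gives
\begin{equation}\label{est_F}
\|F\|_1+\|\partial_\xi F\|_1\lesssim\frac1n .
\end{equation}

For the quadratic term, let $b:=\partial_\xi(a^2)$. Since $\partial_\xi\phi=0$,
\begin{equation}\label{quadratic}
\diver\big(a^2(\phi^2-1)\,\xi\otimes\xi\big)=b\,(\phi^2-1)\,\xi=\diver(b\,\Theta)-\Theta\nabla b .
\end{equation}

From \eqref{viscous} and \eqref{quadratic} we obtain
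\begin{equation}\label{total}
\partial_tw-\Delta w+\diver(v\otimes w+w\otimes v+w\otimes w)=\diver\big(a^2\,\xi\otimes\xi+A\big)+f,
\end{equation}
where
\begin{align*}
A&:=v\otimes w+w\otimes v+Q+b\,\Theta-F\,(\xi\otimes\eta+\eta\otimes\xi),\\
f&:=\partial_tw+2\,\partial_\xi F\,\eta-\Theta\nabla b .
\end{align*}
Both belong to $C_c^\infty(\Omega)$, and $A$ is symmetric. The field $v$ is bounded on the support of $a$, which is a compact subset of $\Omega$ and contains the support of $w$. Hence \eqref{prof_est}, \eqref{est_w}, \eqref{est_F} and the bound on $Q$ give
$$
\|A\|_1+\|f\|_1\lesssim\frac1n .
$$
All the other terms of \eqref{total} have zero spatial mean, so $f$ does too. We can therefore set
$$
E:=A+\RR f\in C_c^\infty(\Omega).
$$
This matrix is symmetric. By \eqref{antidiv}, $\|E\|_1\lesssim1/n$, and the right-hand side of \eqref{total} equals $\diver(a^2\xi\otimes\xi+E)$. Testing \eqref{total} with $\varphi$ and combining it with \eqref{weak} for $(v,R)$ shows that $(v+w,R+a^2\xi\otimes\xi+E)$ is a subsolution. Together with \eqref{est_w} and \eqref{est_energy}, this proves Proposition \ref{p_step}. \qed

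\subsection{Amplitudes and proof of Proposition \ref{p_iter}}
For $i<j$, the two matrices $\xi\otimes\xi$ with $\xi=\frac1{\sqrt2}(e_i\pm e_j)$ have sum $e_i\otimes e_i+e_j\otimes e_j$ and difference $e_i\otimes e_j+e_j\otimes e_i$. So the six matrices $\xi\otimes\xi$, $\xi\in\Lambda$, form a basis of the symmetric matrices, and their sum is $2\Id$. Write
$$
R=\sum_{\xi\in\Lambda}r_\xi\,\xi\otimes\xi,\qquad r_\xi\in C_c^\infty(\Omega),\qquad|r_\xi|\le C|R| .
$$
Choose $\chi\in C_c^\infty(I;[0,1])$ with $\chi(t)=1$ whenever $R(\cdot,t)\not\equiv0$, and define
$$
\rho:=\Big(\delta^2+\sum_{\xi\in\Lambda}r_\xi^2\Big)^{1/2},\qquad a_\xi:=\chi\,(\rho-r_\xi)^{1/2}.
$$
The function $\rho$ is smooth and $\rho>|r_\xi|$, so $a_\xi\in C_c^\infty(\Omega)$. Moreover
\begin{equation}\label{cancel}
R+\sum_{\xi\in\Lambda}a_\xi^2\,\xi\otimes\xi=2\chi^2\rho\,\Id,\qquad\|a_\xi\|_2^2\le2\|\rho\|_1\le C\delta .
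\end{equation}

Apply Proposition \ref{p_step} once for each pair $(\xi,a_\xi)$, starting from $(v,R)$ and using each time the subsolution just obtained. In each application take $n$ so large that the increment $w_\xi$ and the error $E_\xi$ satisfy
$$
\|w_\xi\|_2^2\le\|a_\xi\|_2^2+\delta,\qquad\|E_\xi\|_1\le\frac\delta{24}.
$$
Set $v':=v+\sum_\xi w_\xi$ and $R':=\sum_\xi E_\xi$. By \eqref{cancel}, the sixth application produces the subsolution $(v',\,2\chi^2\rho\Id+R')$. Multiples of the identity do not contribute to \eqref{weak}, so $(v',R')$ is a subsolution as well. It satisfies $\|R'\|_1\le\delta/4$ and $\|v'-v\|_2\le6(C+1)^{1/2}\delta^{1/2}$, where $C$ is the universal constant in \eqref{cancel}. \qed

\end{document}
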